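\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\x{\underline X}
\newcommand\uu{\underline U}
\newcommand\vv{\underline V}
\newcommand\g{\underline g}
\newcommand\h{\underline h}
\newcommand\be\beta
\newcommand\la\lambda
\newcommand\ep\varepsilon
\newcommand\ph\varphi
\newcommand\si\sigma
\newcommand\seg[1]{\langle #1\rangle}
\DeclareMathOperator\hess{Hess}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title[A short proof of exactness of Lasserre relaxations]
{A short proof of the Kriel--Schweighofer theorem\\on the exactness of Lasserre relaxations}
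\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let finitely many polynomials generate an Archimedean quadratic module and define a convex set $S$ with nonempty interior. A theorem of Kriel and Schweighofer says that some Lasserre relaxation is exact if each of the polynomials is strictly quasiconcave at its zeros in $S$ or has a sums of squares certificate of concavity on $S$.

We derive this theorem from Putinar's Positivstellensatz in its original scalar form. An explicit multiplier makes the quasiconcave constraints strictly concave on all of $S$, and a second set of variables makes the degree bound automatic. No estimates of integrals, Lagrange multipliers or Positivstellens\"atze with degree bounds are needed. The argument also closes a gap in the original treatment of the second kind of constraints.
\end{abstract}

\maketitle

\section{Introduction}

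\noindent
We write $\N:=\{1,2,\dots\}$ and fix $n\in\N$. The ring of real polynomials in $\x=(X_1,\dots,X_n)$ is $\R[\x]$, and $\R[\x]_d$ consists of its elements of degree at most $d$. Given $\g=(g_1,\dots,g_m)\in\R[\x]^m$, put $g_0:=1$ and
\[S(\g):=\{x\in\R^n\mid g_i(x)\ge0\text{ for all }i\}.\]
For $d\in\N$, let $M_d(\g)$ be the set of finite sums of polynomials $p^2g_i\in\R[\x]_d$ with $p\in\R[\x]$ and $0\le i\le m$. The \emph{Lasserre relaxation} of degree $d$ is the set
\[S_d(\g):=\{(L(X_1),\dots,L(X_n))\mid L\in\R[\x]_d^*,\ L(1)=1,\ L\ge0\text{ on }M_d(\g)\},\]
where the star denotes the dual space. Taking the values of $L$ on the monomials as coordinates gives the usual description by a linear matrix inequality. The sets $S_d(\g)$ decrease with $d$ and contain $S(\g)$. If one of them equals $S(\g)$, then $\g$ is said to have an \emph{exact Lasserre relaxation}.

\bigskip\noindent
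Our subject is the following result of Kriel and Schweighofer \cite[Main Theorem 4.8]{ks1}, whose terms are recalled in Sections \ref{secsos} and \ref{secconc}. Suppose that $\g$ generates an Archimedean quadratic module, that $S(\g)$ is convex with nonempty interior, and that each $g_i$ is strictly quasiconcave at its zeros in $S(\g)$ or is $\g$-sos-concave. Then $\g$ has an exact Lasserre relaxation. We prove it as Main Theorem \ref{mainthm} below.

\bigskip\noindent
The proof in \cite{ks1} continues work of Lasserre \cite{l1} and of Helton and Nie \cite{hn1,hn2}. Each quasiconcave constraint is multiplied by a sum of squares made from a Taylor polynomial of the exponential function. The product need not be concave on $S(\g)$, so its Hessian is integrated along segments, and the integral is estimated on three separate parts of each segment. The Karush--Kuhn--Tucker theorem and a matrix Positivstellensatz with degree bounds finish the argument. We know of no other proof. The later method of pure states \cite{ks2} applies to nonconvex sets as well, but does not admit linear or general $\g$-sos-concave constraints.

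\bigskip\noindent
There is also a gap to be closed. The $\g$-sos-concave constraints are handled by \cite[Lemma 2.12]{ks1}, whose proof assumes that the substitution $\x\mapsto u+s(\x-u)$ preserves the quadratic module. That lemma is true for plain sums of squares, but Example \ref{counter} shows that it fails in general, even for $u\in S(\g)$ with $S(\g)$ convex and the module Archimedean.

\bigskip\noindent
Our proof has three steps.
\begin{itemize}
\item A finite geometric series serves as a multiplier that makes the Hessian of a quasiconcave constraint negative definite on \emph{all} of $S(\g)$ (Lemma \ref{multiplier}). This replaces Lemmata 4.3 to 4.6 of \cite{ks1} and leaves only one kind of constraint.
\item We certify, in two sets of variables, that the constraints hold on the segment between two points of $S(\g)$ (Theorem \ref{segment}). This step is needed only to close the gap. For the cases covered by the argument of \cite{ks1}, it can be skipped (Remark \ref{shortcut}).
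\item Taylor's formula then gives a single polynomial identity for all tangents of a constraint at once. Its degree is the degree of an exact relaxation.
\end{itemize}
Beyond undergraduate mathematics, we quote only Putinar's theorem and the existence of Gaussian quadrature.

\bigskip\noindent
Several ideas are borrowed. Improving concavity by a multiplier is due to Helton and Nie \cite{hn1}, and taking a sum of squares for it to \cite{ks1}. Their multipliers are functions of the constraint alone, and our gain comes from dropping this restriction. Certificates in two sets of variables were used by Lasserre \cite[Assumption 4.6]{l2} and Nie \cite{nie}. Our third step is essentially \cite[Theorems 2.3 and 2.4]{nie}, where a certificate along segments is a hypothesis. \DJ ura\v sinovi\'c and Lasserre \cite{dl} combine Taylor's formula with quadrature in the same way for sos-concave constraints, and leave $\g$-sos-concave constraints for future work. In the second step, the use of a sum of squares that dominates the square of an ideal is inspired by the order units of Burgdorf, Scheiderer and Schweighofer \cite{bss}.

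\section{Reminder on quadratic modules}\label{secsos}

\begin{df}
A \emph{quadratic module} of a real polynomial ring is a subset that contains $1$ and is closed under addition and under multiplication by squares. The one generated by $\g$ is $M(\g):=\bigcup_dM_d(\g)$. It is \emph{Archimedean} if it contains $C-\|\x\|^2$ for some $C>0$, where $\|\x\|^2:=X_1^2+\dots+X_n^2$. In this case, $S(\g)$ is compact.
\end{df}

\begin{thm}[Putinar {\cite[Lemma 4.1]{put}}]\label{putinar}
If $M(\g)$ is Archimedean, then it contains every polynomial that is positive on $S(\g)$.
\end{thm}

\begin{df}
A polynomial $f$ is \emph{$\g$-sos-concave} if $-\hess f$ is a finite sum
\[\sum_kb_ka_ka_k^\top\qquad\text{with }b_k\in\{1,g_1,\dots,g_m\}\text{ and }a_k\in\R[\x]^n.\]
It is \emph{sos-concave} if all $b_k$ can be taken to be $1$.
\end{df}

\noindent
This is \cite[Definition 2.10]{ks1} with each matrix square split into terms of rank one. Allowing arbitrary $b_k\in M(\g)$ gives the same notion, which therefore depends only on $M(\g)$.

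\bigskip\noindent
Together with Theorem \ref{putinar}, the next lemma yields the matrix Positivstellensatz of Scherer and Hol \cite[Theorem 2]{sh}. The approximation argument is standard.

\begin{lem}\label{matrix}
Let $H\in\R[\x]^{n\times n}$ be symmetric and positive definite on a compact set $S\subseteq\R^n$. Then $H=\sum_kb_ka_ka_k^\top$ with $a_k\in\R[\x]^n$ and polynomials $b_k$ positive on $S$.
\end{lem}

\begin{proof}
Take $c>0$ with $H-ncI_n\succeq0$ on $S$. Approximating the continuous square root of this matrix by Weierstrass' theorem, we find $B\in\R[\x]^{n\times n}$ such that all entries of $E:=H-ncI_n-BB^\top$ have absolute value less than $c$ on $S$. With the unit vectors $e_1,\dots,e_n$,
\[H=BB^\top+\frac14\sum_{\mu,\nu=1}^n\sum_\pm(c\pm E_{\mu\nu})(e_\mu\pm e_\nu)(e_\mu\pm e_\nu)^\top.\qedhere\]
\end{proof}

\section{Reminder on concavity and quadrature}\label{secconc}

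\begin{df}
A polynomial $g$ is \emph{strictly quasiconcave} at $x\in\R^n$ if $v^\top(\hess g(x))v<0$ for every nonzero $v\in\R^n$ orthogonal to $\nabla g(x)$.
\end{df}

\noindent
For $p\in\R[\x]$, we write $\ell_p(u,x):=p(u)+\nabla p(u)^\top(x-u)$ for the tangent of $p$ at $u$. If $\hess p\preceq0$ on a convex set $S$, then
\begin{equation}\label{tangent}
\ell_p(u,x)\ge p(x)\qquad\text{for all }u,x\in S.
\end{equation}
This applies in particular if $p$ is $\g$-sos-concave and $S=S(\g)$ is convex.

\begin{lem}\label{quadrature}
Let $D\in\N$ and $0<s<1$. For each of the formulas
\begin{align*}
\tag{a}\ph(s)&=(1-s)\ph(0)+s\ph(1)-\sum_{t\in\Theta}c_t\ph''(t),\\
\tag{b}\ph(0)+\ph'(0)&=\ph(1)-\sum_{t\in\Theta}c_t\ph''(t),
\end{align*}
there are a set $\Theta\subseteq[0,1]$ of $D+1$ nodes and weights $c_t>0$ that make it valid for all univariate polynomials $\ph$ of degree at most $D$ with coefficients in a real vector space.
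\end{lem}

\begin{proof}
Integration by parts gives the formulas with $\int_0^1\rho(t)\ph''(t)\,dt$ in place of the sum, where $\rho(t)=\min\{s,t\}-st$ in (a) and $\rho(t)=1-t$ in (b). As $\rho>0$ on $(0,1)$, the Gaussian quadrature rule for $\rho$ with $D+1$ nodes has its nodes in $(0,1)$, has positive weights, and is exact up to degree $2D+1$ \cite[Sections 3.3 and 3.4]{sze}.
\end{proof}

\section{The main result}

\noindent
We begin with the multiplier. The product $h$ below converges to a fixed strictly concave function $q$ wherever $g>0$ on $S$. Near the zeros of $g$, it bends sharply in the direction of $\nabla g$, and quasiconcavity takes care of the other directions.

\begin{lem}\label{multiplier}
Let $g\in\R[\x]$ be nonnegative on a compact set $S\subseteq\R^n$ and strictly quasiconcave at its zeros in $S$. Then there is a sum of squares $\si\in\R[\x]$, positive on $\R^n$, such that $h:=\si g$ satisfies
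\begin{enumerate}[(a)]
\item $kg=h+g^2p$ for some $k\in\N$ and some $p\in\R[\x]$ positive on $S$,
\item $\hess h\prec0$ on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $C>0$ with $3\|x\|^2<C$ on $S$. Set $r:=\eta(C+\|\x\|^2)$, where $\eta>0$ is so small that $f:=1-rg$ satisfies $0<f\le1$ on $S$. The positive function $q:=1/r$ has
\[\hess q(x)=\frac{8xx^\top-2(C+\|x\|^2)I_n}{\eta(C+\|x\|^2)^3}\prec0\qquad(x\in S).\]
For odd $k\ge3$, put
\[\si:=\sum_{i=0}^{k-1}f^i=\frac12\Bigl(1+f^{k-1}+\sum_{i=0}^{(k-3)/2}(f^i+f^{i+1})^2\Bigr).\]
This is a positive sum of squares, $h=\si g=q(1-f^k)$, and (a) holds with $p:=r\sum_{i=1}^{k-1}(1+f+\dots+f^{i-1})$.

We show that (b) holds for large $k$. Let primes denote derivatives at a point $x$ in a direction $v$, regarded as functions of $(x,v)$. Then
\begin{equation}\label{second}
h''=(1-f^k)q''-kf^{k-2}\bigl[(k-1)q(f')^2+f(2q'f'+qf'')\bigr].
\end{equation}
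Suppose that, for infinitely many odd $k$, we have $h''\ge0$ at some $(x_k,v_k)$ with $x_k\in S$ and $\|v_k\|=1$. Pass to a subsequence converging to $(x,v)$.

If $f(x)<1$, then the value of \eqref{second} at $(x_k,v_k)$ tends to $q''(x,v)<0$, which is impossible. So $f(x)=1$, that is, $g(x)=0$. Since $(1-f^k)q''\le0$, the square bracket is nonpositive at $(x_k,v_k)$. Letting $k\to\infty$, we obtain first $f'=0$ and then $f''\le0$ at $(x,v)$. But there $f'=-rg'$ and $f''=-2r'g'-rg''$. Hence $g'=0$ and $g''\ge0$ at $(x,v)$, contrary to strict quasiconcavity.
\end{proof}

\begin{pro}\label{reduction}
Let $M(\g)$ be Archimedean and let $S:=S(\g)$ be convex with nonempty interior. Let each $g_i$ be strictly quasiconcave at its zeros in $S$ or $\g$-sos-concave. Then there are a tuple $\h$ with $M(\h)=M(\g)$ and $S(\h)=S$, and a point $z\in S$, such that each $h_j$ is $\h$-sos-concave, is less than $1$ on $S$, and is positive at $z$.
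\end{pro}

\begin{proof}
We may discard the $g_i$ that are zero. Put $h_i:=g_i$ if $g_i$ is $\g$-sos-concave, and otherwise let $h_i$ come from Lemma \ref{multiplier} applied to $g_i$. Append $h_{m+1}:=C-\|\x\|^2\in M(\g)$. Then $M(\h)\subseteq M(\g)$, $S(\h)=S$, and $M(\h)$ is Archimedean. By Lemma \ref{multiplier}(a) and Theorem \ref{putinar}, all $g_i$ lie in $M(\h)$, so the two modules agree. The modified $h_i$ are $\h$-sos-concave by Lemma \ref{multiplier}(b), Lemma \ref{matrix} and Theorem \ref{putinar}. The unmodified ones are so because $M(\h)=M(\g)$, and $h_{m+1}$ is sos-concave. Finally, scale each $h_j$ by a small positive constant, and choose $z\in S$ outside the zero set of the nonzero polynomial $h_1\dotsm h_{m+1}$.
\end{proof}

\begin{notation}\label{setup}
Fix $\g$, $S$, $\h$ and $z$ as in Proposition \ref{reduction}. Take new variables $\uu=(U_1,\dots,U_n)$ and $T$, and set $A:=\R[\uu,\x]$ and $\vv:=\x-\uu$. Let $Q$ be the quadratic module of $A$ generated by all $g_i(\uu)$ and $g_i(\x)$. It contains all $h_j(\uu)$ and $h_j(\x)$ and is Archimedean. By Theorem \ref{putinar},
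\begin{equation}\label{pos}
\text{every element of $A$ that is positive on $S\times S$ lies in $Q$.}
\end{equation}
For a polynomial $p$ in $\x$, or a vector or matrix of such, write
\[p\seg T:=p(\uu+T\vv).\]
If $p$ is positive (nonnegative) on $S$ and $t\in[0,1]$, then $p\seg t$ is positive (nonnegative) on $S\times S$, because $S$ is convex.

Once an index $j$ has been chosen, we write $H:=-\hess h_j=\sum_kb_ka_ka_k^\top$, where each $b_k$ is $1$ or an entry of $\h$, and define in $A[T]$
\[w_k:=a_k\seg T^\top\vv,\qquad\be_k:=b_k\seg T,\qquad P:=-\frac{d^2}{dT^2}h_j\seg T=\sum_kw_k^2\be_k.\]
We let $D\in\N$ bound the degrees in $T$ of $h_j\seg T$ and of all $w_k\be_k$.
\end{notation}

\noindent
We want to show $h_j\seg s\in Q$ for $s\in[0,1]$. By Lemma \ref{quadrature}(a), this would follow from $\be_k(t)\in Q$, which is the same kind of statement again. The next lemma allows us to break the circle.

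\begin{lem}\label{absorb}
Choose $j$, a set $\Theta\subseteq[0,1]$ of $D+1$ nodes and weights $c_t>0$, and put
\[\Omega:=\sum_{t\in\Theta}\sum_kc_tw_k(t)^2\be_k(t)^2.\]
Then $w_k(t)^2P(t')+\ep\Omega\in Q$ for all $k$, all $t,t'\in[0,1]$ and all $\ep>0$.
\end{lem}

\begin{proof}
List the elements $\sqrt{c_t}\,w_k(t)\be_k(t)$ with $t\in\Theta$ as $\omega_1,\omega_2,\dots$, so that $\Omega=\sum_i\omega_i^2$. Let $I$ be the ideal that they generate in $A$. The polynomials with coefficients in $I$ form an ideal $I[T]$ of $A[T]$ which is closed under $d/dT$. By Lagrange interpolation, it contains each $w_k\be_k$. Hence it contains the entries of $H\seg T\vv=\sum_kw_k\be_ka_k\seg T$ and their derivatives. As the third partial derivatives of $h_j$ are symmetric, the derivative of the $\mu$-th entry is
\[\vv^\top(\partial_\mu H)\seg T\vv=\sum_kw_k^2\,(\partial_\mu b_k)\seg T+2\sum_kw_k\be_k\,\vv^\top(\partial_\mu a_k)\seg T.\]
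So the first sum on the right lies in $I[T]$ for every $\mu$, and therefore
\[W:=\sum_kw_k^2\la_k\in I[T],\qquad\text{where }\la_k:=\be_k+(\nabla b_k)\seg T^\top(z-\uu-T\vv).\]

Now fix $t,t'\in[0,1]$ and write $F:=\frac12(W(t)+W(t'))=\sum_ip_i\omega_i$ with $p_i\in A$. For a large constant $C>0$, \eqref{pos} gives
\[C\Omega-F^2=\Bigl(C-\sum_ip_i^2\Bigr)\Omega+\sum_{i<i'}(p_i\omega_{i'}-p_{i'}\omega_i)^2\in Q.\]
Since $F^2-W(t)W(t')$ is a square, it follows that
\begin{equation}\label{dominate}
C\Omega-W(t)W(t')\in Q.
\end{equation}
By \eqref{tangent}, we have $\la_l(t)=\ell_{b_l}(\uu+t\vv,z)\ge b_l(z)>0$ on $S\times S$ for each $l$, and likewise for $t'$. For every $\ep>0$, \eqref{pos} thus shows that
\[w_k(t)^2P(t')+\ep W(t)W(t')=\sum_{l,l'}w_l(t)^2w_{l'}(t')^2\bigl(\delta_{kl}\be_{l'}(t')+\ep\la_l(t)\la_{l'}(t')\bigr)\]
lies in $Q$, where $\delta_{kl}$ is the Kronecker symbol. Add $\ep$ times \eqref{dominate} and replace $\ep$ by $\ep/C$.
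\end{proof}

\begin{thm}\label{segment}
In the setting of Notation \ref{setup}, $h_j\seg s\in Q$ for all $j$ and all $s\in[0,1]$.
\end{thm}

\begin{proof}
Call $j$ \emph{bad} for a quadratic module $N\supseteq Q$ of $A$ if $h_j\seg s\notin N$ for some $s\in[0,1]$. Such an $s$ is neither $0$ nor $1$. Suppose that the theorem fails. Among the modules $N\supseteq Q$ with at least one bad index, choose one with the fewest. Fix $j$ and $s$ with $h_j\seg s\notin N$, take $\Theta$ and $c_t$ from Lemma \ref{quadrature}(a), and form $\Omega$ as in Lemma \ref{absorb}. Define
\[N':=\{f\in A\mid w_k(t)^2f+\ep\Omega\in N\text{ for all $k$, all $t\in\Theta$ and all $\ep>0$}\}.\]
This set contains $N$ and is closed under addition. It is a quadratic module: given $f\in N'$ and $p\in A$, choose $C>0$ with $C-p^2\in Q$ and observe that
\[w_k(t)^2p^2f+\ep C\Omega=p^2\bigl(w_k(t)^2f+\ep\Omega\bigr)+\ep(C-p^2)\Omega\in N.\]

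By Lemma \ref{absorb}, $P(t')\in N'$ for all $t'\in[0,1]$. By Lemma \ref{quadrature}(a), applied at each point of $(0,1)$, the index $j$ is therefore not bad for $N'$. Thus $N'$ has fewer bad indices than $N$, and so it has none. Consequently, each $\be=\be_k(t)$ with $t\in\Theta$ lies in $N'$. Moreover, $1-\be\in Q$, as it is zero or positive on $S\times S$. Hence
\[\be-\be^2=(1-\be)^2\be+\be^2(1-\be)\in N'.\]
The definition of $N'$, used with a small $\ep$, now gives
\[\sum_{t\in\Theta}c_tP(t)=\Omega+\sum_{t\in\Theta}\sum_kc_tw_k(t)^2\bigl(\be_k(t)-\be_k(t)^2\bigr)\in N.\]
Then $h_j\seg s=(1-s)h_j(\uu)+sh_j(\x)+\sum_{t\in\Theta}c_tP(t)\in N$, a contradiction.
\end{proof}

\begin{main}[Kriel and Schweighofer]\label{mainthm}
A tuple $\g\in\R[\x]^m$ has an exact Lasserre relaxation provided that $M(\g)$ is Archimedean, $S(\g)$ is convex with nonempty interior, and each $g_i$ is strictly quasiconcave at its zeros in $S(\g)$ or $\g$-sos-concave.
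\end{main}

\begin{proof}
Use Notation \ref{setup}. For each $j$, Theorem \ref{segment} shows that $P(t)\in Q$ for all $t\in[0,1]$. Lemma \ref{quadrature}(b), applied to $h_j\seg T$, yields
\[\ell_{h_j}(\uu,\x)=h_j(\x)+\sum_{t\in\Theta}c_tP(t)\in Q.\]
Write each of these finitely many polynomials as a sum of terms $p^2g_i(\x)$ and $p^2g_i(\uu)$ with $p\in A$ and $0\le i\le m$. Let $d\in\N$ bound the degrees of all terms. Substituting a point $u\in S$ for $\uu$ turns the terms of the second kind into squares, so
\[\ell_{h_j}(u,\x)\in M_d(\g)\qquad\text{for all $j$ and all $u\in S$.}\]
Let $x\in S_d(\g)$ come from the linear form $L$. Then $\ell_{h_j}(u,x)=L(\ell_{h_j}(u,\x))\ge0$ for all $j$ and all $u\in S$.

Assume that $x\notin S$, and let $u$ be the last point of $S$ on the segment from $z$ to $x$. Since $u$ is a boundary point of $S(\h)$, we have $h_j(u)=0$ for some $j$. The affine function $\ell_{h_j}(u,\cdot)$ vanishes at $u$ and is positive at $z$ by \eqref{tangent}. It is therefore negative at $x$, a contradiction. Hence $S_d(\g)=S$.
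\end{proof}

\begin{rem}\label{shortcut}
Suppose that each $g_i$ is strictly quasiconcave at its zeros in $S$ or sos-concave (for instance linear). Then each $h_j$ is sos-concave or has negative definite Hessian on $S$. By Lemma \ref{matrix}, $-\hess h_j=\sum_kb_ka_ka_k^\top$ for some polynomials $b_k$ positive on $S$, and $P(t)\in Q$ is immediate from \eqref{pos}. Lemma \ref{absorb} and Theorem \ref{segment} are then not needed.
\end{rem}

\noindent
We close by showing that certificates along segments do not come from convexity and the Archimedean property alone. This is the counterexample to \cite[Lemma 2.12]{ks1} announced in the introduction.

\begin{ex}\label{counter}
Let $n:=2$, $g_1:=X_1(2-X_2^2)$ and $g_2:=1-X_1^2-X_2^2$. Then $M(\g)$ is Archimedean, and $S(\g)$ is a half disk containing $u:=0$. According to the cited lemma,
\[F:=\int_0^1\int_0^tg_1(u+s(\x-u))\,ds\,dt=X_1\Bigl(\frac13-\frac{X_2^2}{20}\Bigr)\]
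would lie in $M_3(\g)$. Suppose that $F=\si_0+\si_1g_1+\si_2g_2$ with sums of squares $\si_i$ of any degree. On $\{0\}\times(-1,1)$, we have $F=g_1=0$ and $g_2>0$. All squares in $\si_0$ and $\si_2$ therefore vanish on this segment and are divisible by $X_1^2$. Dividing by $X_1$ and then setting $X_1=0$ gives
\[\frac13-\frac{X_2^2}{20}=\si_1(0,X_2)\,(2-X_2^2),\]
which is false at $X_2=\sqrt2$. Thus $F\notin M(\g)$.
\end{ex}

\begin{thebibliography}{HN2}

\bibitem[BSS]{bss} S. Burgdorf, C. Scheiderer, M. Schweighofer: Pure states, nonnegative polynomials and sums of squares, Comment. Math. Helv. 87 (2012), 113--140.

\bibitem[DL]{dl} S. \DJ ura\v sinovi\'c, J. B. Lasserre: Finite convergence of the Moment-SOS hierarchy under hidden convexity, preprint (2026), arXiv:2603.00284.

\bibitem[HN1]{hn1} J. W. Helton, J. Nie: Semidefinite representation of convex sets, Math. Program. 122 (2010), 21--64.

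\bibitem[HN2]{hn2} J. W. Helton, J. Nie: Sufficient and necessary conditions for semidefinite representability of convex hulls and sets, SIAM J. Optim. 20 (2009), 759--791.

\bibitem[KS1]{ks1} T.-L. Kriel, M. Schweighofer: On the exactness of Lasserre relaxations for compact convex basic closed semialgebraic sets, SIAM J. Optim. 28 (2018), arXiv:1704.07231. All references are to the version dated January 29, 2018.

\bibitem[KS2]{ks2} T.-L. Kriel, M. Schweighofer: On the exactness of Lasserre relaxations and pure states over real closed fields, Found. Comput. Math. 19 (2019), 1223--1263.

\bibitem[L1]{l1} J. B. Lasserre: Convex sets with semidefinite representation, Math. Program. 120 (2009), 457--477.

\bibitem[L2]{l2} J. B. Lasserre: Convexity in semialgebraic geometry and polynomial optimization, SIAM J. Optim. 19 (2009), 1995--2014.

\bibitem[Nie]{nie} J. Nie: First order conditions for semidefinite representations of convex sets defined by rational or singular polynomials, Math. Program. 131 (2012), 1--36, arXiv:0806.4721.

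\bibitem[Put]{put} M. Putinar: Positive polynomials on compact semi-algebraic sets, Indiana Univ. Math. J. 42 (1993), 969--984.

\bibitem[SH]{sh} C. W. Scherer, C. W. J. Hol: Matrix sum-of-squares relaxations for robust semi-definite programs, Math. Program. 107 (2006), 189--211.

\bibitem[Sze]{sze} G. Szeg\H o: Orthogonal polynomials, 4th edition, Amer. Math. Soc. Colloq. Publ. 23, Providence, 1975.

\end{thebibliography}
\end{document}
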